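# Prescribing the Steklov spectrum of star-shaped Euclidean domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which finite sequences occur as the first Steklov eigenvalues of a domain in $\mathbb R^n$, $n\ge3$. We show that every positive non-decreasing sequence does, with arbitrary multiplicities, and that the domain can be smooth, strictly star-shaped and uniformly close to a ball. Up to a small common factor, the sequence is also attained by a localized perturbation of any given smooth domain. On convex domains, in contrast, we bound the multiplicity of the $k$-th eigenvalue by $C(n)k$.

**Key words:** Steklov eigenvalues, inverse spectral problem, multiplicity, star-shaped domains, convex domains, connecting operators.

**2020 Mathematics Subject Classification.** Primary: 35P15, Secondary: 58J50, 35B25, 49J45

## 1 Introduction

The Steklov problem on a smooth domain $\Omega\subset\mathbb R^n$, by which we mean a bounded connected open set with $C^\infty$ boundary, reads
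$$\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\Omega. \tag{1.1}$$
Its eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\dots$ are those of the Dirichlet-to-Neumann operator, see the survey [GP]. Suppose that numbers $0<a_1\le\dots\le a_N$ are given. Is there a domain with $\sigma_k=a_k$ for $k\le N$? In particular, can $\sigma_1$ have arbitrarily large multiplicity?

Colin de Verdière [CdV1, CdV2] answered the corresponding questions positively for the Laplacian on closed manifolds, and for the Neumann problem on Euclidean domains, in dimension $n\ge3$. Jammes [J] did so for the Steklov problem on manifolds of dimension $n\ge3$, by changing the metric in a conformal class. On surfaces, multiplicities are bounded in terms of the index and the topology [J, KKP], although large multiplicities appear as the genus grows [AB]. After recalling Jammes's theorem, Girouard and Polterovich [GP] suggest that geometric assumptions, such as curvature constraints, might restore multiplicity bounds in higher dimensions.

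Here we keep the Euclidean metric and vary only the shape of $\Omega$. We solve the prescription problem in this setting, and we test that suggestion on star-shaped and on convex domains. For $n\ge3$ we prove the following.

- Every sequence $0<a_1\le\dots\le a_N$ is the beginning of the positive Steklov spectrum of a smooth strictly star-shaped domain, which after dilation is as close to the unit ball as we wish (Corollary 5.5).
- For all small $t>0$, the values $ta_k$ are attained by a perturbation of any given smooth domain, confined to a small neighborhood of one boundary point (Theorem 5.3).
- If the given domain is not a ball, a further small correction preserves its volume and boundary area exactly (Theorem 5.4).
- On smooth convex domains, the multiplicity of $\sigma_k$ is at most $C(n)k$ (Theorem 6.2).

The closest recent result is due to Chen, Long and Zhang [CLZ], who prescribe finitely many *Dirichlet* multiplicities on smooth star-shaped domains. There the values themselves cannot be arbitrary, because of universal inequalities. For (1.1), homogenization of perforated domains [GHL] approximates Neumann spectra, so together with [CdV2] it gives approximate prescription on domains with many holes. We know of no earlier exact prescription of Steklov multiplicities on Euclidean domains.

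We use Colin de Verdière's strategy, in which a weighted complete graph serves as a model whose multiplicities survive perturbation. We also use the fact that boundary oscillations imitate a weight in (1.1), as in [BN, KL]. The new difficulty is that a complete graph has to fit below the graph of a function. Every edge must then be a fin reaching down to the base, and for $n=3$ these fins cross. We give them widely different heights and thicknesses, so that the crossings have a negligible effect.

The paper is arranged as follows. Section 2 states an abstract prescription theorem, which is proved in Section 3. Section 4 describes the model domain. Section 5 contains the prescription results, and Section 6 treats convex domains.

## 2 An abstract framework for prescribing eigenvalues

For a symmetric form or matrix $T$ we write $T[u]$ for the associated quadratic form. Matrices carry the operator norm.

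Let $X$ be a real Hilbert space. A *spectral pair* $(\mathcal E,\mathcal B)$ on $X$ consists of an equivalent inner product $\mathcal E$ and a bounded non-negative symmetric form $\mathcal B$, such that the operator $G$ defined by $\mathcal E(Gu,v)=\mathcal B(u,v)$ is compact. Its eigenvalues $\lambda_1\le\lambda_2\le\dots$ are the reciprocals of the positive eigenvalues of $G$, with $\lambda_k=\infty$ if there are fewer than $k$ of those. For example,
$$X=H^1(\Omega)/\mathbb R,\qquad \mathcal E[u]=\int_\Omega|\nabla u|^2,\qquad \mathcal B[u]=\min_{c\in\mathbb R}\int_{\partial\Omega}(u-c)^2$$
gives $\lambda_k=\sigma_k(\Omega)$ for $k\ge1$.

We compare a spectral pair with a matrix by means of a *connecting operator* $L:X\to\mathbb R^N$. The conditions below are a quantitative variant of Mosco convergence along connecting operators, as formulated by Giga, Łasica and Rybka [GLR]; see also [KS].

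**Definition 2.1.** Let $T$ be a symmetric $N\times N$ matrix and let $L:X\to\mathbb R^N$ be bounded and linear. The pair $(\mathcal E,\mathcal B)$ is *$(\delta,\varrho)$-close to $T$ along $L$* if

- **(H1)** $\big|\mathcal B[u]-|Lu|^2\big|\le\delta\,\mathcal E[u]$ for all $u\in X$;
- **(H2)** $\mathcal E[u]\ge T[Lu]-\varrho|Lu|^2$ for all $u\in X$;
- **(H3)** for every $\xi\in\mathbb R^N$ there is $u\in X$ with $Lu=\xi$ and $\mathcal E[u]\le T[\xi]+\varrho|\xi|^2$.

From now on we fix $0<a_1\le\dots\le a_N$ and put $D=\operatorname{diag}(a_1,\dots,a_N)$. Let $\mathcal A_\varrho$ be the set of symmetric matrices $A$ with $\|A\|\le2\varrho$. The next statement is a form of the stability argument of [CdV1, CdV2].

**Theorem 2.2.** *Let $0<\varrho\le a_1/8$. There is $\delta_0=\delta_0(a_1,a_N,\varrho)>0$ with the following property. Suppose that $0<\delta\le\delta_0$, that $\mathcal E_A,\mathcal B_A,L_A$ depend norm-continuously on $A\in\mathcal A_\varrho$, and that each $(\mathcal E_A,\mathcal B_A)$ is a spectral pair on $X$ which is $(\delta,\varrho)$-close to $D+A$ along $L_A$. Then for some $A\in\mathcal A_\varrho$,*
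$$\lambda_k=a_k\quad(1\le k\le N),\qquad \lambda_{N+1}\ge1/\delta .$$

## 3 Proof of the abstract prescription theorem

We first fix $A$ and drop it from the notation. Adjoints and norms are taken with respect to $\mathcal E$, and the constants in $O(\delta)$ depend only on $a_1,a_N$.

By (H3), $L$ is onto. Put $K=(LL^*)^{-1}$, so that $K[\xi]=\min\{\mathcal E[u]:Lu=\xi\}$. Then (H2) and (H3) give
$$\|K-D-A\|\le\varrho. \tag{3.1}$$
In particular, the spectrum of $K$ lies in $[a_1/2,2a_N]$.

Condition (H1) says that $\|G-L^*L\|\le\delta$. The operator $L^*L$ has rank $N$, and its positive eigenvalues are those of $K^{-1}$. Hence, for small $\delta$, the min-max principle shows that $G$ has exactly $N$ eigenvalues above $1/(4a_N)$, and that the rest of its spectrum lies in $[0,\delta]$. This gives $\lambda_{N+1}\ge1/\delta$. Let $\Pi$ be the spectral projection for these $N$ eigenvalues, and set
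$$V=L\Pi L^*,\qquad W=L\Pi GL^*.$$

**Lemma 3.1.** *For small $\delta$, the symmetric matrix $\widehat T=V^{1/2}W^{-1}V^{1/2}$ is well defined, has eigenvalues $\lambda_1,\dots,\lambda_N$, and satisfies $\widehat T=K+O(\delta)$.*

*Proof.* Let $\Pi'=\mathrm{Id}-\Pi$. We have
$$\|L\Pi'L^*\|=\|\Pi'L^*L\Pi'\|\le\|\Pi'G\Pi'\|+\delta\le2\delta,$$
so $V=K^{-1}+O(\delta)$. Since $\|L\|^2\le2/a_1$ and $\|\Pi'G\|\le\delta$, we also have
$$W=LGL^*+O(\delta)=K^{-2}+O(\delta).$$
Thus $V,W$ are positive definite and $\widehat T=K+O(\delta)$.

The map $U=\Pi L^*V^{-1/2}$ is an isometry of $\mathbb R^N$ onto the range of $\Pi$, and $U^*GU=\widehat T^{-1}$. This identifies the eigenvalues. ∎

*Proof of Theorem 2.2.* The operators $G_A$ and $L_A^*$ are continuous in $A$. So is $\Pi_A$, since it is a Riesz projection for a fixed contour. Hence $\widehat T(A)$ is continuous.

By (3.1) and Lemma 3.1, if $\delta_0$ is small, the map $A\mapsto D+A-\widehat T(A)$ sends $\mathcal A_\varrho$ into itself. By Brouwer's theorem it has a fixed point, and there $\widehat T(A)=D$. ∎

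## 4 A model domain with columns and fins

Let $n\ge3$, and write points as $(x,z)\in\mathbb R^{n-1}\times\mathbb R$. Fix an interval $I=[c_-,c_+]$ with $c_->0$. Enumerate the pairs $\{i,j\}\subset\{1,\dots,N\}$, $i<j$, by $e=1,\dots,J$, and write $d_e\xi=\xi_i-\xi_j$. For $p=(\alpha,c)\in I^N\times I^J$ and $\eta\in\,]0,1[$ let
$$K_p[\xi]=\sum_{i=1}^N\alpha_i\xi_i^2+\eta\sum_{e=1}^Jc_e(d_e\xi)^2. \tag{4.1}$$
We shall realize this form, with an error small compared to $\eta$, by the Dirichlet integral below the graph of a function. The construction has parameters $\kappa,\theta\in\,]0,\frac12[$ and a large height $Z$.

Let $b_\pm$ be the radii of the balls of volume $c_\pm$ in $\mathbb R^{n-1}$. Choose points $x_1,\dots,x_N\in\mathbb R^{n-1}$, no three collinear. After a dilation, we may assume that for each $e=\{i,j\}$ the segment $[x_i,x_j]$ has length $\ell_e\ge2b_+/\kappa$ and lies at distance greater than $3b_+$ from the other points. Choose $R$ with $B(x_i,2b_+)\subset B(0,R)$ for all $i$.

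Let $Q_i$ be the open ball of volume $\alpha_i$ centered at $x_i$, and let $B_i=B(x_i,b_-)\subset Q_i$. Put $s_0=0$ and $s_e=\theta^{J-e}$ for $1\le e\le J$. Let $F_e\subset\mathbb R^{n-1}$ be the open cylinder with axis $[x_i,x_j]$ whose cross-section is an $(n-2)$-dimensional ball of measure
$$\omega_e=\frac{3\eta c_e\ell_e}{s_e^3Z^2}. \tag{4.2}$$
We define
$$g_p^0=\max_{i,e}\big\{(Z+1)\mathbf 1_{Q_i},\ s_eZ\,\mathbf 1_{F_e}\big\},\qquad S_p=\{|x|<R,\ -1<z<g^0_p(x)\}.$$
Thus $S_p$ consists of a base, a column over each $Q_i$, and a fin over each $F_e$. Finally, let
$$T_0=B(0,R)\times\,]-1,0[,\qquad T_i=B_i\times\,]Z,Z+1[,\qquad (\mathsf mu)_i=\langle u\rangle_{T_i}-\langle u\rangle_{T_0},$$
where $\langle\cdot\rangle$ denotes the mean value.

In this section $C_0$ depends only on $N,I$. The constant $C$ may also depend on $n$, $\kappa$ and the points $x_i$, and $C_\theta$ on $\theta$ as well. The symbol $o(1)$ refers to $Z\to\infty$ with $\kappa,\theta,\eta$ fixed, uniformly in $p$.

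**Lemma 4.1.** *For $u\in H^1(S_p)$,*
$$Z\int_{S_p}|\nabla u|^2\ge K_p[\mathsf mu]-\big(C\theta^3\eta+C_\theta\eta^2+o(1)\big)|\mathsf mu|^2 .$$

*Proof.* We begin with an estimate on horizontal slices. Let $e=\{i,j\}$ and $f\in H^1(Q_i\cup F_e\cup Q_j)$. Let $P_i,P_j$ be the end pieces of $F_e$ of length $b_-/2$. For large $Z$ they lie in $Q_i$ and $Q_j$, respectively. Integration along the cylinder gives
$$\big(\langle f\rangle_{P_i}-\langle f\rangle_{P_j}\big)^2\le\frac{\ell_e}{\omega_e}\int_{F_e}|\nabla f|^2.$$
By Hölder's inequality and the Sobolev–Poincaré inequality on $Q_i$ with exponent $2(n-1)/(n-2)$,
$$\omega_e\big(\langle f\rangle_{P_i}-\langle f\rangle_{Q_i}\big)^2\le C\omega_e^{1/(n-1)}\int_{Q_i}|\nabla f|^2,$$
and likewise for $j$. Since $\omega_e=o(1)$, the triangle inequality yields
$$\frac{\omega_e}{\ell_e}\big(\langle f\rangle_{Q_i}-\langle f\rangle_{Q_j}\big)^2\le(1+o(1))\int_{Q_i\cup F_e\cup Q_j}|\nabla f|^2. \tag{4.3}$$

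Now normalize $\langle u\rangle_{T_0}=0$, and put $\xi=\mathsf mu$ and $E=Z\int_{S_p}|\nabla u|^2$. For $s\in[0,1]$ let $U_i(s)=\langle u(\cdot,sZ)\rangle_{Q_i}$. Write
$$U(s)=U(0)+s\zeta+V(s),\qquad V(0)=V(1)=0,\qquad v^2=\int_0^1|V'|^2,$$
so that $|V(s)|\le v$. The trace and Poincaré inequalities on $T_0$ and on $Q_i\times\,]Z,Z+1[$ give
$$|U(0)|+|\zeta-\xi|\le C(E/Z)^{1/2}. \tag{4.4}$$

For the vertical derivative we use only the columns:
$$Z\int_{S_p}u_z^2\ge\sum_i\alpha_i\int_0^1(U_i')^2\ge\sum_i\alpha_i\zeta_i^2+c_-v^2. \tag{4.5}$$
For the horizontal derivatives we apply (4.3), with the pair $e$, at the heights $sZ$ for $s_{e-1}<s<s_e$. By (4.2) and (4.4),
$$\begin{aligned}(1+o(1))\,Z\int_{S_p}|\nabla_xu|^2&\ge\sum_e\frac{3\eta c_e}{s_e^3}\int_{s_{e-1}}^{s_e}(d_eU)^2\,ds\\&\ge\eta(1-\theta^3)\sum_ec_e(d_e\zeta)^2-C_\theta\eta|\zeta|\big(v+(E/Z)^{1/2}\big).\end{aligned}$$
Add this to (4.5), and absorb the term containing $v$ by Young's inequality. We obtain
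$$(1+o(1))E\ge K_p[\zeta]-\big(C\theta^3\eta+C_\theta\eta^2+o(1)\big)|\zeta|^2.$$
By (4.4), replacing $\zeta$ with $\xi$ costs $o(1)(E+|\xi|^2)$, and the claim follows. ∎

**Lemma 4.2.** *For each $\xi\in\mathbb R^N$ there is a Lipschitz function $u_\xi$ on $\mathbb R^n$, linear in $\xi$ and independent of $p$, which vanishes for $z\le0$, equals $\xi_i$ on $B_i\times[Z,\infty[$, and satisfies*
$$Z\int_{S_p}|\nabla u_\xi|^2\le K_p[\xi]+\big(C_0\kappa\eta+C\theta^3\eta+o(1)\big)|\xi|^2.$$

*Proof.* Let $\mathbf e_k$ be the basis vectors of $\mathbb R^N$. For each $e=\{i,j\}$ choose a bounded Lipschitz map $\chi^e:\mathbb R^{n-1}\to\mathbb R^N$ with two properties:

- it equals $\mathbf e_k$ on $B(x_k,b_+)$ for every $k$;
- on the cylinder of radius $b_+$ with axis $[x_i,x_j]$, it depends only on the axial coordinate, and passes affinely from $\mathbf e_i$ to $\mathbf e_j$ over the middle part of length $\ell_e-2b_+$.

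These requirements are compatible by the choice of the points, and $\chi^e$ does not depend on $\theta,\eta,Z,p$. For large $Z$,
$$\int_{F_e}|\nabla(\chi^e\cdot\xi)|^2\le\frac{\omega_e(d_e\xi)^2}{(1-\kappa)\ell_e}.$$

Set $\chi(\cdot,s)=\chi^e$ for $2s_{e-1}\le s\le s_e$, and $\chi(\cdot,s)=\chi^J$ for $s\ge1$. On the remaining intervals $[s_{e-1},2s_{e-1}]$ interpolate linearly in $s$. If $N=1$, take $\chi\equiv1$. For $z\geq0$ define
$$u_\xi(x,z)=\min\{s,1\}\,\chi(x,s)\cdot\xi,\qquad s=z/Z,$$
and extend it by zero.

The columns contribute exactly $\sum_i\alpha_i\xi_i^2$ to $Z\int|\nabla u_\xi|^2$. On the fin over $F_e$, the vertical derivative contributes at most $C_\theta\omega_e|\xi|^2=o(1)|\xi|^2$. For the horizontal derivatives, we split the fin at $s=2s_{e-1}$ and use only the Lipschitz bounds below that level. Their contribution is at most
$$Z^2\omega_e\left(\frac{s_e^3(d_e\xi)^2}{3(1-\kappa)\ell_e}+Cs_{e-1}^3|\xi|^2\right)\le\frac{\eta c_e(d_e\xi)^2}{1-\kappa}+C\eta\theta^3|\xi|^2.$$
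The energy on the union of the columns and fins is at most the sum of their energies, so crossings need no separate treatment. ∎

It remains to smooth the boundary.

**Proposition 4.3.** *Given $N,I$ and $\gamma>0$, one can choose $R$, the balls $B_i$, and $\eta_0>0$ so that the following holds for each $\eta<\eta_0$ and all sufficiently large $Z$. There are functions $g_p\in C_c^\infty(B(0,R))$, continuous in $p$ in the $C^\infty$ topology, with $0\le g_p\le Z+1$ and $g_p=Z+1$ on each $B_i$. On $G_p=\{|x|<R,\ -1<z<g_p(x)\}$ we have*
$$Z\int_{G_p}|\nabla u|^2\ge K_p[\mathsf mu]-\gamma\eta|\mathsf mu|^2\quad\text{for }u\in H^1(G_p), \tag{4.6}$$
$$Z\int_{G_p}|\nabla u_\xi|^2\le K_p[\xi]+\gamma\eta|\xi|^2\quad\text{for }\xi\in\mathbb R^N. \tag{4.7}$$

*Proof.* Choose $\kappa$, then $\theta$, then $\eta_0$, so that each of $C_0\kappa$, $C\theta^3$ and $C_\theta\eta_0$ is less than $\gamma/5$. Take $Z$ so large that the $o(1)$ terms in both lemmas are less than $\gamma\eta/5$.

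Define $g_p^\tau$ like $g_p^0$, with $Q_i$ and $F_e$ replaced by their $\tau$-neighborhoods. Let $g_p$ be the convolution of $g_p^\tau$ with a standard mollifier of radius $\tau$. Then $g_p^0\le g_p\le g_p^{2\tau}$. The map $p\mapsto g_p^\tau$ is continuous in $L^1$, so $p\mapsto g_p$ is continuous in $C^\infty$.

Inequality (4.6) holds because $G_p\supset S_p$. Moreover, $|G_p\setminus S_p|\to0$ as $\tau\to0$, uniformly in $p$. Since the Lipschitz constant of $u_\xi$ is at most a fixed multiple of $|\xi|$, inequality (4.7) holds for small $\tau$. ∎

## 5 Steklov eigenvalues of normal graphs

Let $\Omega_0\subset\mathbb R^n$, $n\ge3$, be a smooth domain with outer normal $\nu$. Let $d>0$ be such that $(y,z)\mapsto y+z\nu(y)$ is an embedding of $\partial\Omega_0\times[-d,d]$. For $h\in C^\infty(\partial\Omega_0)$ with $|h|<d$, we write $\Omega_h$ for the domain bounded by $\{y+h(y)\nu(y)\}$. It is a smooth domain diffeomorphic to $\Omega_0$. We fix $y_0\in\partial\Omega_0$, $\varepsilon\in\,]0,d[$ and $a_*>a_N$.

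### 5.1 Perturbations localized at a point

We start with the finite-dimensional model. Let $\mathbb J$ be the $N\times N$ matrix whose entries all equal $1$. For $\eta\le1/(2N)$ put
$$M=\mathrm{Id}-\eta\mathbb J\ge\tfrac12\mathrm{Id},\qquad \varrho=\eta a_1/8.$$
For $A\in\mathcal A_\varrho$ we have
$$M^{1/2}(D+A)M^{1/2}=D+A-\tfrac\eta2(\mathbb JD+D\mathbb J)+O(\eta^2).$$
The row sums of this matrix are $\alpha_i=a_i+O(\eta)$. Its off-diagonal entries are $-\eta c_{ij}$, where
$$c_{ij}=\tfrac12(a_i+a_j)-A_{ij}/\eta+O(\eta),\qquad |A_{ij}|/\eta\le a_1/4.$$
For small $\eta$, all $\alpha_i$ and $c_{ij}$ therefore lie in $I=[a_1/2,2a_N]$. Hence
$$M^{1/2}(D+A)M^{1/2}=K_{p(A)} \tag{5.1}$$
for a continuous map $p:\mathcal A_\varrho\to I^N\times I^J$.

Apply Proposition 4.3 with this $I$ and $\gamma=a_1/32$. Put $P=|\partial\Omega_0|$ and $P_*=P/(1-N\eta)$. Fix $\eta<\eta_0$ so small that (5.1) holds and $P_*-P<\varepsilon/2$. We shall next choose $Z$ large, and finally a length scale $r$ small.

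In this section $C$ is independent of $Z,r,A$. The symbols $O(\cdot)$ and $o(1)$ now refer to $r\to0$ with $Z$ fixed, uniformly in $A$.

Let $Y$ be a local parametrization of $\partial\Omega_0$ such that $Y(0)=y_0$ and $DY(0)$ is an isometry. Define
$$\Phi_r(x,z)=Y(rx)+rz\,\nu(Y(rx)),\qquad |x|\le R,\quad -1\le z\le Z+2.$$
The derivative $r^{-1}D\Phi_r$ is $O(r)$-close to an isometry. Thus $\Phi_r$ multiplies Dirichlet integrals by $(1+O(r))r^{n-2}$, and areas of hypersurfaces by $(1+O(r))r^{n-1}$.

We now corrugate the tops of the columns. Choose nonzero $\varphi_i\in C_c^\infty(B_i)$ with $0\le\varphi_i\le1$, and set
$$\tilde g(x)=g_{p(A)}(x)+\sum_i\varphi_i(x)\sin^2(\Lambda_ix^1),$$
where $x^1$ is the first coordinate of $x$. Let $\Gamma_i$ be the image under $\Phi_r$ of the graph of $\tilde g$ over $B_i$. It does not depend on $A$. Its area is continuous in $\Lambda_i$, is $O(r^{n-1})$ at $\Lambda_i=0$, and tends to infinity with $\Lambda_i$. For small $r$ we can therefore choose $\Lambda_i=\Lambda_i(r)$ so that
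$$|\Gamma_i|=\eta P_*. \tag{5.2}$$

Necessarily $\Lambda_i\to\infty$ as $r\to0$. The area of the graph of $\tilde g$ over $B_i$ is then at least $\Lambda_i/C$, while its area element is at most $C\Lambda_i\,dx$. In the coordinate $x$ we thus have
$$dS\le C|\Gamma_i|\,dx\quad\text{on }\Gamma_i. \tag{5.3}$$

Define $h(Y(rx))=r\tilde g(x)$ for $|x|<R$, and $h=0$ elsewhere. Let $\Omega=\Omega_h$. Then
$$|\partial\Omega|=P+N\eta P_*+O(r^{n-1})=P_*+o(1). \tag{5.4}$$
On $H^1(\Omega)/\mathbb R$ we consider
$$\mathcal E_A[u]=Zr^{2-n}\int_\Omega|\nabla u|^2,\qquad \mathcal B_A[u]=\frac1{\eta P_*}\min_c\int_{\partial\Omega}(u-c)^2,\qquad L_Au=M^{1/2}\,\mathsf m(u\circ\Phi_r).$$

**Lemma 5.1.** *For large $Z$ and then small $r$, conditions (H2) and (H3) hold with $T=D+A$.*

*Proof.* Put $\xi=\mathsf m(u\circ\Phi_r)$. By (4.6),
$$\mathcal E_A[u]\ge K_{p(A)}[\xi]-2\gamma\eta|\xi|^2$$
for small $r$. By (5.1), $K_{p(A)}[\xi]=(D+A)[L_Au]$. Also $2\gamma\eta|\xi|^2\le4\gamma\eta|L_Au|^2=\varrho|L_Au|^2$. This proves (H2).

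Given $\xi$, take $u=u_\xi\circ\Phi_r^{-1}$ on $\Omega\setminus\Omega_0$ and $u=0$ on $\Omega_0$. Then $u\in H^1(\Omega)$ and $L_Au=M^{1/2}\xi$. The corrugations carry no energy, since $u_\xi$ is constant on each of them. So (4.7) gives (H3) in the same way. ∎

**Lemma 5.2.** *Condition (H1) holds with $\delta=CZ^{-1/2}+o(1)$.*

*Proof.* Write $\tilde u=u\circ\Phi_r$, normalize $\langle\tilde u\rangle_{T_0}=0$, and put $\xi=\mathsf m\tilde u$. By (H2), $|\xi|^2\le C\mathcal E_A[u]$. Let $w$ equal $\xi_i$ on $\Gamma_i$ and $0$ on the rest of $\partial\Omega$. We claim that
$$\int_{\partial\Omega}(u-w)^2\le\big(C/Z+o(1)\big)\mathcal E_A[u]. \tag{5.5}$$
We split $\partial\Omega$ into three parts.

On $\Gamma_i$ we use (5.3), integration along vertical segments, and Poincaré's inequality on $T_i$. Since $Z+1\le\tilde g\le Z+2$ on $B_i$,
$$\int_{\Gamma_i}(u-\xi_i)^2\le C\int_{B_i}\big(\tilde u(x,\tilde g(x))-\xi_i\big)^2dx\le C\int_{B_i}\int_Z^{\tilde g(x)}|\nabla\tilde u|^2\,dz\,dx\le\frac CZ\mathcal E_A[u].$$

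On the rest of the image of the graph over $B(0,R)$ we have $\tilde g=g_{p(A)}$. For fixed $Z$ these functions are bounded in $C^1$. The same argument, with $T_0$ in place of $T_i$, bounds the integral of $u^2$ over this part by $O(r^{n-1})\mathcal E_A[u]$.

The remaining part is contained in $\partial\Omega_0$. Let $\bar u=\langle u\rangle_{\Omega_0}$. The trace inequality gives
$$\int_{\partial\Omega_0}(u-\bar u)^2\le C\int_{\Omega_0}|\nabla u|^2=o(1)\mathcal E_A[u].$$
Since $\Phi_r(T_0)\subset\Omega_0$ has volume comparable to $r^n$, the Hölder and Sobolev inequalities give
$$|\bar u|^2=\big|\langle\tilde u-\bar u\rangle_{T_0}\big|^2\le Cr^{2-n}\|u-\bar u\|^2_{L^{2n/(n-2)}(\Omega_0)}\le\frac CZ\mathcal E_A[u].$$
This proves (5.5).

By (5.2) and (5.4),
$$\frac1{\eta P_*}\min_c\int_{\partial\Omega}(w-c)^2=|\xi|^2-\frac{\eta P_*}{|\partial\Omega|}\Big(\sum_i\xi_i\Big)^2=(1+o(1))|L_Au|^2.$$
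Together with (5.5), the triangle inequality yields
$$\big|\mathcal B_A[u]^{1/2}-|L_Au|\big|\le\big(CZ^{-1/2}+o(1)\big)\mathcal E_A[u]^{1/2}.$$
Both $\mathcal B_A[u]^{1/2}$ and $|L_Au|$ are thus at most $C\mathcal E_A[u]^{1/2}$, and (H1) follows. ∎

We can now apply the abstract theorem.

**Theorem 5.3.** *Let $n\ge3$, let $\Omega_0\subset\mathbb R^n$ be a smooth domain, and let $y_0\in\partial\Omega_0$. Let $\varepsilon>0$ and $0<a_1\le\dots\le a_N<a_*$. For every sufficiently small $t>0$ there is $h\in C^\infty(\partial\Omega_0)$, supported in $B(y_0,\varepsilon)$, such that $0\le h\le\varepsilon$, $\big||\partial\Omega_h|-|\partial\Omega_0|\big|<\varepsilon$, and*
$$\sigma_k(\Omega_h)=ta_k\quad(1\le k\le N),\qquad\sigma_{N+1}(\Omega_h)>ta_*. \tag{5.6}$$

*Proof.* Fix $\delta\le\delta_0(a_1,a_N,\varrho)$ with $1/\delta>a_*$. By Lemmas 5.1 and 5.2 we can fix $Z$ so that, for all sufficiently small $r$ and all $A\in\mathcal A_\varrho$, the pair $(\mathcal E_A,\mathcal B_A)$ is $(\delta,\varrho)$-close to $D+A$ along $L_A$.

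To check continuity in $A$, we pull everything back to $X=H^1(\Omega_0)/\mathbb R$. We use the bi-Lipschitz map of $\Omega_0$ onto $\Omega_h$ given by
$$y+z\nu(y)\mapsto y+\big(z+(1+z/d)h(y)\big)\nu(y),\qquad -d\le z\le0,$$
and by the identity elsewhere. For fixed $r$, the function $h$ is continuous in $A$ in $C^1$. Hence the pulled-back forms have coefficients continuous in $L^\infty$. The components of $L_A$ become integrals against weights which are continuous in $L^2$, by dominated convergence.

Theorem 2.2 now gives $A$ with $\lambda_k=a_k$ for $k\le N$ and $\lambda_{N+1}>a_*$. Moreover,
$$\sigma_k(\Omega_h)=t\lambda_k,\qquad t=\frac{r^{n-2}}{\eta P_*Z}.$$
As $r$ runs through all small positive values, so does $t$. The bounds on $h$, its support and the area hold for small $r$ by construction and (5.4). ∎

### 5.2 Preserving the volume and the boundary area

**Theorem 5.4.** *In the setting of Theorem 5.3, suppose that $\Omega_0$ is not a ball. For every sufficiently small $t>0$ there is a smooth $h=h_1+h_2$ such that (5.6) holds and*
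$$|\Omega_h|=|\Omega_0|,\qquad|\partial\Omega_h|=|\partial\Omega_0|.$$
*Here $h_1,h_2$ have disjoint supports, $0\le h_1\le\varepsilon$, $\operatorname{supp}h_1\subset B(y_0,\varepsilon)$, and $\|h_2\|_{C^1}\le\varepsilon$.*

*Proof.* By Alexandrov's theorem, a smooth domain whose boundary has constant mean curvature is a ball. So the sum $\mathcal H$ of the principal curvatures of $\partial\Omega_0$ is not constant. We can therefore choose smooth $\psi_1,\psi_2$, vanishing near $y_0$, for which the vectors $(\int\psi_i,\int\mathcal H\psi_i)$ are linearly independent.

Put $h_\beta=\beta_1\psi_1+\beta_2\psi_2$. These two vectors are the partial derivatives at $0$ of
$$F(\beta)=\big(|\Omega_{h_\beta}|,|\partial\Omega_{h_\beta}|\big).$$
Hence $F$ has a continuous inverse near $(|\Omega_0|,P)$.

Construct $h_1$ as in Section 5.1, but with $P_*=P$. It increases the volume by $v=O(r^n)$ and the area by $s=N\eta P+O(r^{n-1})$, both continuously in $A$. If $\eta$ has been fixed small enough, then for small $r$ we can set
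$$\beta=F^{-1}(|\Omega_0|-v,\,P-s),\qquad h_2=h_\beta,$$
with $\|h_2\|_{C^1}\le\varepsilon$. For small $r$ the supports of $h_1$ and $h_2$ are disjoint, so their effects on volume and area add up. Thus $\Omega_{h_1+h_2}$ has the required volume and area for every $A$. In particular, its area equals $P_*$, as needed in place of (5.4).

The domains $\Omega_{h_\beta}$ coincide with $\Omega_0$ near $y_0$ and have uniform trace and Sobolev constants. Lemmas 5.1 and 5.2 therefore hold with $\Omega_{h_\beta}$ in place of $\Omega_0$. Since $\beta$ is continuous in $A$, the proof of Theorem 5.3 applies unchanged. ∎

### 5.3 Star-shaped domains

A smooth domain is *strictly star-shaped* if $y\cdot\nu(y)>0$ on its boundary. Let $\iota_n$ be the value of $|\partial\Omega|/|\Omega|^{(n-1)/n}$ for a ball.

**Corollary 5.5.** *Let $n\ge3$ and $0<a_1\le\dots\le a_N<a_*$. There is a smooth strictly star-shaped domain $\Omega\subset\mathbb R^n$ with $\sigma_k(\Omega)=a_k$ for $1\le k\le N$ and $\sigma_{N+1}(\Omega)>a_*$. In addition, one can require either of the following.*

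1. *For a given $\varepsilon>0$, we have $B(0,t)\subset\Omega\subset B(0,(1+\varepsilon)t)$ for some $t>0$.*
2. *For a given $\iota>\iota_n$ and any given sufficiently small $V>0$, we have $|\Omega|=V$ and $|\partial\Omega|=\iota V^{(n-1)/n}$.*

*Proof.* Recall that $\sigma_k(t\Omega)=\sigma_k(\Omega)/t$. Normal graphs over a sphere centered at the origin are radial graphs, so they bound strictly star-shaped domains. For (1), apply Theorem 5.3 to the unit ball and take $\Omega=t\Omega_h$.

For (2), consider smooth positive radial functions which are constant near a fixed direction. They form a convex set. On it the isoperimetric ratio is continuous, takes the value $\iota_n$, and is unbounded, as one sees by adding oscillations. So there is a strictly star-shaped $\Omega_0$ with volume $1$ and boundary area $\iota$, which coincides near some $y_0\in\partial\Omega_0$ with a ball centered at the origin.

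Apply Theorem 5.4 with small $\varepsilon$. The part of the boundary moved by $h_1$ is a radial graph, and the $C^1$-small correction $h_2$ preserves $y\cdot\nu>0$. Take $\Omega=t\Omega_h$ with $t=V^{1/n}$. ∎

Some smallness of $V$, and of $t$ in (5.6), is necessary. Indeed, Brock's inequality [Br] states that $\sigma_1(\Omega)|\Omega|^{1/n}$ is maximal for the ball.

## 6 A multiplicity bound on convex domains

We now show that star-shapedness cannot be replaced by convexity in Corollary 5.5. Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth convex domain, and let
$$\mathcal N(\lambda)=\#\{k\ge0:\sigma_k\le\lambda\}.$$
We use a covering argument, like the one for Laplace eigenvalues in [HKP], with radii adapted to the local thickness of $\Omega$.

For $x\in\partial\Omega$ and $s>0$, let $\Omega(x,s)=\Omega\cap B(x,s)$. Let $\rho(x,s)$ be its inradius, and put $w(x,s)=\rho(x,s)/s^2$. For $\tau\ge1$, convexity shows that $\Omega(x,\tau s)$ is contained in the dilate of $\Omega(x,s)$ about $x$ with ratio $\tau$. Hence
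$$\rho(x,s)\le\rho(x,\tau s)\le\tau\rho(x,s),\qquad|\Omega(x,\tau s)|\le\tau^n|\Omega(x,s)|. \tag{6.1}$$
It follows that $w(x,\cdot)$ decreases strictly and continuously from $\infty$ to $0$. Define $s_\lambda(x)$ by $w(x,s_\lambda(x))=\lambda$. Since $\rho(x,s)\le s$, we have $s_\lambda\le1/\lambda$.

**Lemma 6.1.** *Let $x\in\partial\Omega$ and $s>0$.*

1. *The function $\phi=(1-|\cdot-x|/s)_+$ satisfies $\int_\Omega|\nabla\phi|^2\le4^{n+1}w(x,s)\int_{\partial\Omega}\phi^2$.*
2. *If $u\in H^1(\Omega)$ has mean zero on $\Omega(x,s)$, then*
$$\int_{\partial\Omega\cap B(x,s)}u^2\le\frac{4n}{w(x,s)}\int_{\Omega(x,s)}|\nabla u|^2.$$

*Proof.* (1) Let $q\in\Omega(x,s/4)$, let $y$ be a nearest boundary point, and put $\delta=|q-y|<s/4$. Then $y\in B(x,s/2)$ and $B(q,\delta)\subset\Omega(x,s)$, so $\delta\le\rho(x,s)$.

At such $(y,\delta)$, the Jacobian of $(y,\delta)\mapsto y-\delta\nu(y)$ is $\prod_i(1-\delta\kappa_i(y))$, where $\kappa_i$ are the principal curvatures. It lies in $[0,1]$, by convexity and the minimality of $y$. Therefore
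$$|\Omega(x,s)|\le4^n|\Omega(x,s/4)|\le4^n\rho(x,s)\,|\partial\Omega\cap B(x,s/2)|.$$
Since $|\nabla\phi|\le1/s$, and $\phi\ge1/2$ on $B(x,s/2)$, the claim follows.

(2) Put $U=\Omega(x,s)$, and place the origin at the center of a largest inscribed ball. Then $y\cdot\nu\ge\rho(x,s)$ almost everywhere on $\partial U$. The Payne–Weinberger inequality [PW, Be] states that $\|u\|_{L^2(U)}\le\pi^{-1}\operatorname{diam}(U)\|\nabla u\|_{L^2(U)}$ for functions of mean zero on a bounded convex domain. By the divergence theorem,
$$\rho(x,s)\int_{\partial U}u^2\le\int_U\big(nu^2+2u\,y\cdot\nabla u\big)\le\Big(\frac n{\pi^2}+\frac2\pi\Big)(2s)^2\int_U|\nabla u|^2\le4ns^2\int_U|\nabla u|^2.\qquad∎$$

**Theorem 6.2.** *There is $C_n$ such that every smooth convex domain in $\mathbb R^n$ satisfies*
$$\mathcal N(\tau\lambda)\le C_n\tau^n\mathcal N(\lambda)\qquad\text{for }\lambda>0,\ \tau\ge1.$$
*In particular, for $k\ge1$ the multiplicity of $\sigma_k$ is at most $2^nC_nk$.*

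*Proof.* By Vitali's lemma there are disjoint balls $B(x_i,s_i)$, with $x_i\in\partial\Omega$ and $s_i=s_\lambda(x_i)$, such that the balls $B(x_i,5s_i)$ cover $\partial\Omega$. By Lemma 6.1(1) and the min-max principle, their number $m$ satisfies
$$m\le\mathcal N(4^{n+1}\lambda). \tag{6.2}$$

By Besicovitch's theorem, $\partial\Omega$ is also covered by balls $B(y_j,s_{\tau\lambda}(y_j))$, $y_j\in\partial\Omega$, with overlap at most $\beta_n$. Let $m'$ be their number.

If $y_j\in B(x_i,5s_i)$, then $\rho(y_j,6s_i)\ge\rho(x_i,s_i)=\lambda s_i^2$. By (6.1), $w(y_j,s_i/(6\tau))\ge\tau\lambda$, that is,
$$s_{\tau\lambda}(y_j)\ge s_i/(6\tau).$$
For a fixed $i$, the balls $B(y_j,s_i/(6\tau))$ with $y_j\in B(x_i,5s_i)$ thus have overlap at most $\beta_n$. They lie in $B(x_i,6s_i)$, so comparing volumes gives
$$m'\le\beta_n(36\tau)^nm. \tag{6.3}$$

If $u$ has mean zero on all $m'$ sets $\Omega(y_j,s_{\tau\lambda}(y_j))$, then Lemma 6.1(2) gives
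$$\int_{\partial\Omega}u^2\le\frac{4n\beta_n}{\tau\lambda}\int_\Omega|\nabla u|^2.$$
Hence $\sigma_{m'}\ge\tau\lambda/(4n\beta_n)$. Combining this with (6.2) and (6.3), we get
$$\mathcal N\Big(\frac{\tau\lambda}{8n\beta_n}\Big)\le\beta_n(36\tau)^n\,\mathcal N(4^{n+1}\lambda).$$
Rescaling $\lambda$ and $\tau$ by dimensional constants proves the first claim.

For the second, note that $\mathcal N(\sigma_k/2)\le k$, and so $\mathcal N(\sigma_k)\le2^nC_nk$. ∎
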